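\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\title[Varieties of quadratic persistence at least $c-2$]{Projective varieties of quadratic persistence at least codimension minus two and their Pythagoras numbers}
\author{Claude}
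\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the nondegenerate projective varieties of codimension $c$ whose quadratic persistence is at least $c-2$, with no assumption on degree, depth or singularities. Such a variety has codimension two in a variety of minimal degree, or is a divisor on a del Pezzo variety, or has quadratic deficiency at most $5$ and degree at most $c+7$. Outside the last class, a totally real variety of dimension $n$ has quadratic persistence $c-2$ exactly when its Pythagoras number is $n+3$. This carries the theorems of Blekherman--Sinn--Smith--Velasco and Han--Jung--Park on quadratic persistence $c-1$ to the next case, and removes their extra hypotheses on the way. Projected elliptic curves show that the equivalence fails for deficiency $5$, and that no lower bound on the degree restores it for any smaller quadratic persistence.
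\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be a nondegenerate complex projective variety of dimension $n$, codimension $c$ and degree $d$. It is \emph{totally real} if its real points are Zariski dense. In that case its \emph{Pythagoras number} $\py(X)$ is the least $t$ such that $t$ squares suffice to write every sum of squares of linear forms in the real coordinate ring of $X$. The \emph{quadratic persistence} $\qp(X)$ is the least number of linearly independent points of $X$ from which one must project in order that the image lie on no quadric. Blekherman, Sinn, Smith and Velasco \cite{BSSV} introduced this invariant and proved that
\begin{equation}\label{star}\tag{$\star$}
r+1-\qp(X)\le\py(X)
\end{equation}
for totally real $X$. One always has $\qp(X)\le c$, and the following is known about the two largest values.

\begin{known}[{\cite[Theorems 1.4 and 1.5]{BSSV}}]\label{thm:BSSV}
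Let $X$ be totally real. The conditions $\qp(X)=c$, $\py(X)=n+1$ and $d=c+1$ are equivalent. If $X$ is arithmetically Cohen--Macaulay (aCM) with $c\ge2$ and $d\ge c+2$, then $\qp(X)=c-1$ if and only if $\py(X)=n+2$, if and only if $d=c+2$ or $X$ is a divisor on a variety of minimal degree.
\end{known}

\begin{known}[{\cite[Theorem 1.1]{HJP}}]\label{thm:HJP}
Let $X$ be totally real with $c\ge3$. If $d=c+2$, then $\qp(X)=c-1$ and $\py(X)=n+2$. If $c=3$ and $d\ge6$, or if $c\ge4$ and $d\ge2c+3$, then $\qp(X)=c-1$ if and only if $\py(X)=n+2$, if and only if $X$ is a divisor on a variety of minimal degree.
\end{known}

The purpose of this paper is to treat the whole range $\qp(X)\ge c-2$. The answer involves Zak's \emph{quadratic deficiency} \cite{Zak}
\[
\varepsilon(X):=\binom{c+1}{2}-\dim I(X)_2 .
\]
By a \emph{del Pezzo variety} we mean an aCM variety, possibly singular, whose degree is its codimension plus two. Our main result is the following.

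\begin{theorem}\label{main}
Let $X\subset\PP^r$ be a nondegenerate projective variety of dimension $n$, codimension $c\ge3$ and degree $d$.
\begin{enumerate}[\rm (1)]
\item One has $\qp(X)\ge c-2$ if and only if one of the following holds:
\begin{enumerate}[\rm (a)]
\item $X$ is a codimension $2$ subvariety of a variety of minimal degree;
\item $X$ is a codimension $1$ subvariety of a del Pezzo variety;
\item $\varepsilon(X)\le5$ and $d\le c+7$.
\end{enumerate}
\item Suppose that $X$ is totally real, and that $\varepsilon(X)\ge6$ or $d\ge c+8$. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\qp(X)\ge c-2$;
\item $\py(X)\le n+3$;
\item $X$ satisfies {\rm (a)} or {\rm (b)}.
\end{enumerate}
When they hold, $\py(X)=r+1-\qp(X)$.
\end{enumerate}
\end{theorem}

The second result separates the values $c-1$ and $c-2$. It removes the aCM hypothesis from Theorem \ref{thm:BSSV} and fills the range $c+3\le d\le2c+2$ left open in Theorem \ref{thm:HJP}.

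\begin{theorem}\label{main:one}
Let $X\subset\PP^r$ be a nondegenerate variety of dimension $n$ and codimension $c\ge3$ which is neither of minimal degree nor del Pezzo. Then $\qp(X)=c-1$ if and only if $X$ is a divisor on a variety of minimal degree. If $X$ is totally real, these conditions are also equivalent to $\py(X)=n+2$.
\end{theorem}

Our plan is that of Han, Jung and Park \cite{HJP}: project to small codimension, find the ambient variety there, and lift it back. We do not use their theorems. They lift an $(n+1)$-fold of minimal degree by Castelnuovo theory, which needs $d\ge2c+3$. We instead glue the ambient varieties of three inner projections (Theorem \ref{lifting}). This works in every degree, allows $X$ to have any codimension in the ambient variety, and applies to del Pezzo varieties as well. The hardest step is the starting case $c=4$, where one has to exclude that the quadrics through $X$ cut out a multiple structure on $X$ (Proposition \ref{key}).

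We mention two related lines of work. The condition $\beta_{c-2,1}(X)\ne0$ on Betti numbers implies $\qp(X)\ge c-2$ by \cite[Theorem 1.2]{BSSV}. For points and curves this stronger condition was studied by Ehbauer \cite{Eh}, also by means of inner projections. The varieties with $\varepsilon(X)\le3$ and $c\ge4$ are classified in \cite{Park}.

The inequality \eqref{star} can be strict: according to \cite[Table 1]{BDZ}, the Segre variety $\PP^3\times\PP^3\subset\PP^{15}$ has $\qp=6=c-3$ and $\py\ge11$. Our last result shows that it is strict already for $\qp(X)=c-2$, the first value that Theorem \ref{main:one} permits.

\begin{theorem}\label{main:sharp}
\leavevmode
\begin{enumerate}[\rm (1)]
\item For every $c\ge7$ there is a totally real smooth elliptic curve $X\subset\PP^{c+1}$ of degree $c+4$ with $\varepsilon(X)=5$, $\qp(X)=c-2$ and $\py(X)\ge5$.
\item For every $k\ge3$ and $c\ge k+5$ there are nondegenerate totally real curves $X\subset\PP^{c+1}$ of arbitrarily large degree with $\qp(X)=c-k$ for which \eqref{star} is strict.
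\end{enumerate}
\end{theorem}

So the bound $\varepsilon(X)\ge6$ in Theorem \ref{main}\,(2) is optimal, and $c-2$ is the last value of $\qp(X)$ for which large degree forces equality in \eqref{star}. The bound $d\ge c+8$ is optimal too (Remark \ref{genus7}). We do not determine $\py(X)$ for all varieties with $3\le\varepsilon(X)\le5$ and $d\le c+7$. Theorem \ref{main:sharp} shows that the formula $\py(X)=r+1-\qp(X)$ does not hold throughout this class.

The paper is organized as follows. Section \ref{sec:prelim} collects background. Sections \ref{sec:three} and \ref{sec:four} treat codimension three and four. Section \ref{sec:main} contains the lifting theorem and the proofs of Theorems \ref{main} and \ref{main:one}. Theorem \ref{main:sharp} is proved in Section \ref{sec:elliptic}.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral, of positive dimension and defined over $\CC$. Throughout, $X\subset\PP^r$ is a nondegenerate variety of dimension $n$, codimension $c$ and degree $d$. We write $W$ for the scheme defined by $I(X)_2$, and $\Delta\subset\PP^c$ for a general zero-dimensional linear section of $X$. A quadric through a nondegenerate variety contains no hyperplane. Hence the restriction $I(X)_2\to I(\Delta)_2$ is injective, as is each intermediate restriction to a general hyperplane section.

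For a finite set $\Gamma\subset X$, let $X_\Gamma$ be the closure of the image of $X$ under projection from $\Gamma$. If $\Gamma$ is general and $|\Gamma|\le c-1$, then $X_\Gamma$ has codimension $c-|\Gamma|$ and degree $d-|\Gamma|$.

\begin{theorem}[\cite{BSSV}]\label{basic}
The quadratic persistence is computed by general points of $X$. If $Y\supseteq X$ is a variety, then $\qp(X)\ge\qp(Y)$. If moreover $X$ and $Y$ are totally real, then $\py(X)\le\py(Y)$.
\end{theorem}

\begin{remark}\label{facts}
We shall use the following known results.
\begin{enumerate}[\rm (1)]
\item (Castelnuovo, Fano; see \cite[Theorem 1.1]{Park}.) One has $\varepsilon(X)\ge0$, with equality if and only if $X$ has minimal degree. For $c\ge2$, one has $\varepsilon(X)=1$ if and only if $X$ is del Pezzo.
\item (Brodmann--Schenzel \cite{BS}; see also \cite[Theorem 2.1]{KMP}.) If $c\ge3$, $d=c+2$ and $X$ is not del Pezzo, then $X$ is a divisor on a variety of minimal degree.
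\item (Castelnuovo; see \cite[Chapter III]{Har}.) The set $\Delta$ imposes at least $\min\{d,jc+1\}$ conditions on forms of degree $j$. If $d\ge2c+3$ and $\Delta$ imposes only $2c+1$ conditions on quadrics, then it lies on a rational normal curve. A nondegenerate integral curve of degree $e\le8$ in $\PP^s$ has arithmetic genus at most $5$ if $s=4$, and at most $e-6$ if $s\ge6$.
\item (Refined B\'ezout theorem \cite[Section 12.3]{Ful}.) If $V\subset\PP^r$ is defined by $j\le r$ quadrics, then $\sum m_Z\deg Z\le2^j$. Here $Z$ runs over the irreducible components of $V$, and $m_Z$ is the multiplicity of $V$ along $Z$ if $\codim Z=j$ and is $1$ otherwise.
\item (\cite[Theorem 3.3.3]{Laz}.) If $f\colon Z\to\PP^N$ is a morphism from a complete variety, then the preimage of any linear subspace of codimension less than $\dim f(Z)$ is connected.
\item Let $l_j,l_j'$ $(1\le j\le3)$ be linear forms with $l_1,l_2,l_3$ independent. Suppose that $l'_j=\phi\, l_j$ on $X$ for a nonconstant rational function $\phi$. Then the $2\times3$ matrix with rows $(l_j)$ and $(l'_j)$ is $1$-generic. By \cite[Theorem 6.4]{Eis}, its minors define a variety of minimal degree and codimension $2$ containing $X$.
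\end{enumerate}
\end{remark}

We write $Q(\cdot,\cdot)$ for the bilinear form of a quadric $Q$. For a subspace $J\subset I(X)_2$ and $p\in X$, put
\[
dJ(p):=\{Q(p,\cdot)\mid Q\in J\},\qquad J_p:=\{Q\in J\mid Q(p,\cdot)=0\},
\]
so that $\dim J=\dim J_p+\dim dJ(p)$. Put $J_\Gamma=\bigcap_{p\in\Gamma}J_p$. For $J=I(X)_2$ we have $J_\Gamma=I(X_\Gamma)_2$. Let $\rho(J)$ be the dimension of $dJ(p)$ for general $p\in X$. This is the generic rank along $X$ of the Jacobian matrix of $J$. In particular, $\rho(I(Y)_2)\le\codim Y$ for every variety $Y\supseteq X$.

The next lemma is known (\textit{cf.} \cite[Section 3]{BSSV} and \cite{BIJV}). We include a proof because we need it for arbitrary subspaces.

\begin{lemma}\label{strict}
If $0\ne J\subset I(X)_2$, then $\rho(J_p)<\rho(J)$ for general $p\in X$.
\end{lemma}

\begin{proof}
Fix $0\neq Q\in J$. As $X$ is nondegenerate, $Q(x,p)\ne0$ for general $(x,p)\in X\times X$. Thus $dJ(x)$ contains a form not vanishing at $p$, while all forms in $dJ_p(x)$ vanish at $p$.
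\end{proof}

\begin{definition}
Let $q=\qp(X)$ and let $p_1,\dots,p_q\in X$ be general. The \emph{loss sequence} of $X$ is $(\rho_1,\dots,\rho_q)$, where $\rho_i=\rho\bigl(I(X_{\{p_1,\dots,p_{i-1}\}})_2\bigr)$.
\end{definition}

A general inner projection $X_p$ has loss sequence $(\rho_2,\dots,\rho_q)$. By Lemma \ref{strict},
\begin{equation}\label{loss}
c\ge\rho_1>\rho_2>\dots>\rho_q\ge1,\qquad \rho_1+\dots+\rho_q=\dim I(X)_2 .
\end{equation}
It follows that $\qp(X)=c$ forces $\varepsilon(X)=0$, and that for $k\ge0$
\begin{equation}\label{count}
\varepsilon(X)<\binom{k+2}{2}\quad\Longrightarrow\quad\qp(X)\ge c-k .
\end{equation}

\section{Codimension three varieties}\label{sec:three}

The following statement is contained in \cite{HJP}. We give a different proof, since the lemma behind it is needed again in codimension four.

\begin{theorem}\label{three}
Suppose that $c=3$ and that the loss sequence of $X$ is $(2,1)$ or $(3,1)$. Then $X$ lies on a variety of minimal degree and codimension $2$. This applies in particular if $c=3$ and $\dim I(X)_2=4$.
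\end{theorem}

\begin{lemma}\label{syzygy}
Suppose that $\dim I(X_p)_2=1$ for general $p\in X$, that $\dim I(X)_2=\dim I(\Delta)_2=m$, and that $\dim I(\Delta)_3\le m(c+1)-2$. Then $X$ lies on a variety of minimal degree and codimension $2$.
\end{lemma}

\begin{proof}
The quadrics of $\Delta$ have two independent linear syzygies. We lift them to $X$ one hyperplane at a time. Let $X'$ be an intermediate linear section, and let $x=0$ define the next one. The quadrics of $X'$ restrict bijectively to those of the next section, so a syzygy there has the form $\sum l_jQ_j=xQ$ with $Q_j\in I(X')_2$. Since $I(X')$ is prime, $Q\in I(X')_2$. This is the required lift.

Let $Q_1,\dots,Q_m$ be a basis of $I(X)_2$, and let $\sum l_jQ_j=0$ and $\sum l'_jQ_j=0$ be independent linear syzygies. Differentiating them at $p\in X$ shows that $\sum l_j(p)Q_j$ and $\sum l'_j(p)Q_j$ lie in $I(X_p)_2$. They are therefore proportional for general $p$, so $l'_j=\phi\, l_j$ on $X$ for a rational function $\phi$. It is nonconstant, because the syzygies are independent and $X$ is nondegenerate.

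The $l_j$ span a space of dimension at least $3$. Otherwise a change of basis would give $l_1Q_1+l_2Q_2=0$ with $l_1,l_2$ independent, and $Q_1$ would be reducible. Now apply Remark \ref{facts}\,(6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By \eqref{loss}, $\dim I(X)_2=4$ forces the loss sequence $(3,1)$, so the last assertion follows from the first. Since $\varepsilon(X)\ge2$, we may assume $d\ge6$ by Remark \ref{facts}\,(1) and (2).

Suppose the sequence is $(2,1)$. If $X$ were a component of $W$, it would have multiplicity at least $2$, and Remark \ref{facts}\,(4) would give $2d\le8$. So $X$ lies on a larger component of $W$. This is a nondegenerate variety of codimension at most $2$ on three independent quadrics. Hence it has codimension $2$ and minimal degree.

Suppose the sequence is $(3,1)$. From $4\le\dim I(\Delta)_2\le10-\min\{d,7\}$ we get $d=6$ and $\dim I(\Delta)_2=4$. As $\dim I(\Delta)_3=20-6=14$, Lemma \ref{syzygy} applies.
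\end{proof}

\section{Codimension four varieties}\label{sec:four}

The aim of this section is the following theorem.

\begin{theorem}\label{four}
Suppose that $c=4$ and $\qp(X)=2$, and let $(\rho_1,\rho_2)$ be the loss sequence. If $\rho_1\le3$ or $d\ge12$, then either
\begin{enumerate}[\rm (1)]
\item $\rho_2=1$ and $X$ lies on a variety of minimal degree and codimension $2$, or
\item $\rho_2=2$ and $X$ lies on a del Pezzo variety of codimension $3$.
\end{enumerate}
\end{theorem}

If $c=4$ and $d\le6$, then $X$ lies on at least six independent quadrics by Remark \ref{facts}\,(1) and (2). Thus
\begin{equation}\label{seven}
c=4\ \text{ and }\ \dim I(X)_2\le5\quad\Longrightarrow\quad d\ge7 .
\end{equation}
The main point in the proof of Theorem \ref{four} is the next proposition.

\begin{proposition}\label{key}
If $c=4$ and the loss sequence of $X$ is $(3,1)$ or $(3,2)$, then $X$ is not an irreducible component of $W$.
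\end{proposition}

For $d\ge9$ this follows from B\'ezout's theorem. The degrees $7$ and $8$ need three lemmas. We write $\omega_X$ for the dualizing sheaf of $X$.

\begin{lemma}\label{ci}
Let $X$ be a counterexample to Proposition \ref{key}. Then $d\in\{7,8\}$, the scheme $W$ is a complete intersection of four quadrics, and $H^0(\omega_X(n-1))=0$. If $d=8$, there is a surjection $\mathcal I_X/\mathcal I_X^2\to\omega_X(n-3)$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_4\in I(X)_2$ be general, and let $V$ be the scheme defined by $Q_1,Q_2,Q_3$. It is smooth of codimension $3$ at a general point of $X$, since $\rho_1=3$. The same holds away from $W$ by Bertini's theorem. Let $Z$ be the component of $V$ containing $X$. As $X$ is a component of $W$, we have $Z\not\subset W$, so $Q_4$ does not vanish on $Z$. Since $\rho_1=3$, every member of $I(X)_2$ vanishes on $Z$ to order at least $2$ along $X$. With \eqref{seven} this gives $7\le d\le\deg Z\le8$.

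Let $\Lambda\cong\PP^4$ be a general linear subspace, $\Delta=X\cap\Lambda$ and $D=Z\cap\Lambda$. Suppose $\deg Z=7$. Then $Q_4$ vanishes on $Z$ only along $X$, so $Z\cap W=X$ as sets. Hence $V\cap\Lambda$ is a smooth curve at every point of $D$. But $V\cap\Lambda$ is connected, by Remark \ref{facts}\,(5) applied to the Veronese embedding of $\Lambda$. So $V\cap\Lambda=D$, and $D$ has degree $8$, a contradiction. Thus $\deg Z=8$, and $V=Z$ by Remark \ref{facts}\,(4).

Now $D$ is an integral complete intersection of three quadrics, smooth along $\Delta$, and $\omega_D=\OO_D(1)$ is very ample. By Riemann--Roch, a line bundle of degree at most $2$ on $D$ has at most one section. The space $I(X)_2/\langle Q_1,Q_2,Q_3\rangle$ injects into the sections of $\OO_D(2)(-2\Delta)$, which has degree $16-2d\le2$. So $I(X)_2=\langle Q_1,\dots,Q_4\rangle$, and $W$ is a complete intersection.

Let $\mathcal J\subset\OO_W$ be the ideal of $X$ and let $\mathcal A\subset\OO_W$ be its annihilator. Since $\omega_W=\OO_W(3-n)$, we have
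\[
\omega_X=\mathcal{H}om(\OO_X,\omega_W)=\mathcal A(3-n).
\]
As $W$ is nonreduced at the generic point of $X$, the inclusion $\mathcal A\subset\mathcal J$ holds there. It then holds everywhere, because $X$ is integral. Therefore
\[
H^0(\omega_X(n-1))=H^0(\mathcal A(2))\subset H^0(\mathcal J(2))=I(X)_2/I(W)_2=0 .
\]
If $d=8$, then $X$ is the only component of $W$ and has multiplicity $2$. Since $W$ has no embedded points, $\mathcal J^2=0$. Hence $\mathcal J=\mathcal A=\omega_X(n-3)$ is a quotient of $\mathcal I_X/\mathcal I_X^2$.
\end{proof}

The next lemma is a standard argument of adjunction theory. Let $C$ be a general linear curve section of $X$ and let $g$ be its geometric genus.

\begin{lemma}\label{ruled}
Suppose that $X$ is not a cone, $d\ge5$ and $H^0(\omega_X(n-1))=0$. Then there are a smooth curve $T$ of genus $g$, an ample vector bundle $E$ on $T$ of rank $n$ and degree $d$, and a finite birational morphism $\nu\colon P=\PP(E)\to X$ with $\nu^*\OO_X(1)=\OO_P(1)$.
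\end{lemma}

\begin{proof}
If $n=1$, then $X$ has arithmetic genus $0$, so $X\cong\PP^1$. Let $n\ge2$. Let $X_n\to X$ be a resolution and $H$ the pullback of the hyperplane class. Let $X_n\supset\dots\supset X_1$ be the preimages of general linear sections. They are smooth and irreducible, and $X_1$ has genus $g$.

By the trace map, $H^0(K_{X_n}+(n-1)H)=0$. For $j\ge3$, the Kawamata--Viehweg vanishing theorem shows that
\[
H^0(K_{X_j}+(j-1)H)\to H^0(K_{X_{j-1}}+(j-2)H)
\]
is surjective. It also shows that $H^i(\OO_{X_j})\to H^i(\OO_{X_{j-1}})$ is bijective for $i=1$ and injective for $i=2$. So $K_{X_2}+H$ has no cohomology at all. The adjunction sequence of $X_1\subset X_2$ then gives $h^2(\OO_{X_2})=0$ and $h^1(\OO_{X_2})=g$. Thus $h^2(\OO_{X_j})=0$ and $h^1(\OO_{X_j})=g$ for all $j\ge2$.

If $g=0$, we get $h^0(X_n,H)=d+n$. So $|H|$ maps $X_n$ birationally onto a variety of minimal degree $d\ge5$, which is a rational normal scroll. The variety $X$ is a birational projection of this scroll from a disjoint center.

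Let $g\ge1$. Since $X_n$ has no holomorphic $2$-forms, its Albanese map is a fibration $X_n\to T$ with connected fibres over a smooth curve of genus $g$. The map $X_1\to T$ has degree $H^{n-1}\cdot F>0$, where $F$ is a general fibre, and it is \'etale by Hurwitz's formula. The variety $X_n\times_TX_1$ is smooth and connected. By Remark \ref{facts}\,(5), the preimage $X_1\times_TX_1$ of $C$ in it is connected. The diagonal is a connected component of this preimage, so $H^{n-1}\cdot F=1$. Hence $F$ maps birationally onto an $(n-1)$-plane.

In both cases we obtain a family $P=\PP(E)\subset T\times\PP^r$ of $(n-1)$-planes over a smooth curve of genus $g$, mapping birationally onto $X$. A positive-dimensional fibre of $P\to X$ would give a point common to all these planes, and $X$ would be a cone. So the map is finite and $E$ is ample.
\end{proof}

\begin{lemma}\label{line}
In the situation of Lemma \ref{ruled}, suppose that $n\ge2$ and $p_a(C)\le2$. Let $\ell$ be a general line in a general fibre of $P\to T$. Then $\nu$ is an isomorphism over a neighbourhood of $\nu(\ell)$.
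\end{lemma}

\begin{proof}
Put $\mathcal G=\nu_*\OO_P/\OO_X$. The bundle $\OO_P(1-n)$ has no cohomology, as it has none on the fibres $\PP^{n-1}$. Also $H^n(\OO_X(1-n))=0$ by duality. Hence $H^{n-1}(\mathcal G(1-n))=0$. Since $\dim\Supp\mathcal G\le n-1$, we get
\begin{equation}\label{top}
H^{n-1}(\mathcal F(1-n))=0\quad\text{for every quotient $\mathcal F$ of $\mathcal G$.}
\end{equation}

It suffices to show that no $(n-1)$-dimensional component of $\nu^{-1}(\Supp\mathcal G)$ dominates $T$, for then this set meets a general fibre in codimension at least $2$. Suppose there is such a component, and let $\Sigma\subset X$ be its image. The curve $C$ is singular at the points of $C\cap\Sigma$, so $g+\deg\Sigma\le p_a(C)\le2$. Thus either $\Sigma\cong\PP^{n-1}$ is linear, or $\Sigma$ is an irreducible quadric and $g=0$. In both cases $\Sigma$ is normal and has an open subset isomorphic to an affine space.

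By Nakayama's lemma, the fibre of $\nu$ over the generic point of $\Sigma$ has degree $s\ge2$. Let $D$ be its scheme-theoretic closure in $P\subset T\times X$. This is an effective Weil divisor on $T\times\Sigma$ which is finite over $\Sigma$ and dominates $T$. Its ideal is therefore isomorphic to $A^{-1}\boxtimes\OO_\Sigma(-B)$, where $\deg A=s$ and $B$ is a nonzero effective Weil divisor on $\Sigma$. The sheaf $\mathcal F=\nu_*\OO_D/\OO_\Sigma$ is a quotient of $\mathcal G$. Pushing the ideal sequence of $D$ forward to $\Sigma$ gives
\[
0\to\mathcal F\to H^1(A^{-1})\otimes\OO_\Sigma(-B)\to H^1(\OO_T)\otimes\OO_\Sigma\to0 .
\]
Twist by $\OO_\Sigma(1-n)$ and take $H^{n-1}$. The third term gives $0$, since $\Sigma$ is linear or $g=0$. For the second term, note that $h^1(A^{-1})=s+g-1>0$. Moreover $\OO_\Sigma(-B)(1-n)$ has a nonzero map to $\omega_\Sigma$, which is $\OO_\Sigma(-n)$ in the linear case and $\OO_\Sigma(1-n)$ for the quadric. By duality the second term gives a nonzero group. Hence $H^{n-1}(\mathcal F(1-n))\ne0$, contradicting \eqref{top}.
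\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $X$ be a counterexample. Every quadric through a nondegenerate cone is singular at the vertex, so we may assume that $X$ is not a cone. Then Lemmas \ref{ci} and \ref{ruled} apply.

Suppose that $C\subset\PP^5$ is linearly normal. Then so are $X$ and its intermediate linear sections. All quadrics through $\Delta$ then lift to $X$, which gives $4\ge15-d$, a contradiction. So $|\OO_C(1)|$ embeds $C$ in a space of dimension at least $6$, and Remark \ref{facts}\,(3) gives
\[
g\le p_a(C)\le d-6 .
\]

\emph{Case $d=7$, $g=0$.} Here $h^0(E)=n+7$, so the linear forms on $\PP^{n+4}$ form a subspace of codimension $2$ in $H^0(E)$. Let $t_0,t_1$ be coordinates on $T=\PP^1$. The space $H^0(E\otimes\OO_T(-1))$ has dimension $7$. Hence it contains three independent sections $u$ such that both $t_0u$ and $t_1u$ are linear forms. By Remark \ref{facts}\,(6), three independent members of $I(X)_2$ vanish on a variety of codimension $2$. This is impossible, as $I(X)_2$ is spanned by a regular sequence.

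\emph{Case $d=7$, $g=1$.} The bundles $E$ and $\Sym^2E$ are ample on an elliptic curve. So $n+5\le h^0(E)=7$ and $h^0(\Sym^2E)=7(n+1)$. For both $n=1$ and $n=2$ we obtain
\[
\dim I(X)_2\ge\binom{n+6}{2}-7(n+1)=7,
\]
a contradiction.

\emph{Case $d=8$, $n\ge2$.} By Lemma \ref{line}, the smooth locus of $X$ contains a line $\ell$ with $\deg\omega_X|_\ell=-n$. The normal bundle $N_X|_\ell$ has rank $4$ and degree $(n+5)-n=5$. It is a quotient of $N_{\ell/\PP^r}=\OO_\ell(1)^{r-1}$, so it is $\OO_\ell(2)\oplus\OO_\ell(1)^3$. But the surjection in Lemma \ref{ci} gives a subbundle $\OO_\ell(3)\subset N_X|_\ell$, a contradiction.

\emph{Case $d=8$, $n=1$.} Now $X\cong\PP^1$ and $N_X$ has rank $4$ and degree $46$. By Lemma \ref{ci} it has a line subbundle of degree $18$. Hence it has a summand of degree at most $9$, and $N_X^\vee\otimes\OO_X(1)\otimes\OO_{\PP^1}(1)$ has a nonzero section. Let $\gamma(t)$ parametrize $X$. The section consists of linear forms $l_0,l_1$, not both zero, such that $l_0+tl_1$ vanishes at $\gamma(t)$ and $\gamma'(t)$ for all $t$. Differentiating the first identity gives $l_1(\gamma(t))=0$. As $X$ is nondegenerate, $l_1=0$ and then $l_0=0$, a contradiction.
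\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose first that the loss sequence is $(3,1)$ or $(3,2)$. By Proposition \ref{key} there is a variety $Z$ with $X\subsetneq Z\subset W$. Then $I(Z)_2=I(X)_2$ has dimension $4$ or $5$, so $\codim Z=3$. In the first case Theorem \ref{three}, applied to $Z$, gives (1). In the second case $\varepsilon(Z)=1$, which gives (2).

Suppose next that the sequence is $(2,1)$. Every component $Z$ of $W$ containing $X$ has $\dim I(Z)_2=3$ and codimension $2$ or $3$. If one of them has codimension $2$, we get (1). Otherwise each has degree at least $5$, as it is not of minimal degree. By Remark \ref{facts}\,(4) there is then only one such $Z$, it has multiplicity $1$, and $\deg Z\le8$. Near a general point of $X$, the scheme $W$ is a generically reduced complete intersection, so it equals $Z$. Since $\rho_1=2$, the variety $Z$ is singular along $X$. Its general curve section in $\PP^4$ therefore has at least $d$ singular points, and $d\ge7$ by \eqref{seven}. This contradicts the genus bound in Remark \ref{facts}\,(3).

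Finally, suppose that $\rho_1=4$ and $d\ge12$. Then the points of $\Delta$ are isolated in $W\cap\PP^4$. If $\dim I(\Delta)_2\ge6$, then $\Delta$ lies on a rational normal quartic by Remark \ref{facts}\,(3). This curve lies on every quadric through $\Delta$, a contradiction. Hence
\[
4+\rho_2=\dim I(X)_2\le\dim I(\Delta)_2\le5 ,
\]
so $\rho_2=1$ and equality holds. As $\dim I(\Delta)_3\le35-12=23$, Lemma \ref{syzygy} gives (1).
\end{proof}

\section{The main theorem}\label{sec:main}

We first prove a lifting theorem, valid for every value of the quadratic persistence. The varieties to be lifted are the following.

\begin{definition}
Suppose that $q=\qp(X)\ge1$. Put $h=\rho_q$ and $b=h+q-1$. An \emph{envelope} of $X$ is a variety $Y\supseteq X$ of codimension $b$ with
\[
\dim I(Y)_2\ge h+(h+1)+\dots+b .
\]
\end{definition}

\begin{lemma}\label{envelope}
Let $Y$ be an envelope of $X$.
\begin{enumerate}[\rm (1)]
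\item One has $\rho(I(Y)_2)=b$ and $\varepsilon(Y)=\binom h2$. In particular, $Y$ has minimal degree if $h=1$, and is del Pezzo if $h=2$.
\item The envelope is unique. It is totally real if $X$ is.
\item Let $p\in X$ be general and choose coordinates with $p=[1:0:\dots:0]$. Then $I(Y)$ contains a quadric $x_0l+a$, where $l\ne0$ and $a$ do not involve $x_0$. The projection $Y\dashrightarrow Y_p$ is birational. If $q\ge2$, then $Y_p$ is the envelope of $X_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_q\in X$ be general and $\Gamma_i=\{p_1,\dots,p_i\}$. Any subspace $J\subset I(X)_2$ has $J_{\Gamma_q}=0$, so
\[
\dim J=\sum_{i=0}^{q-1}\rho(J_{\Gamma_i}).
\]
By Lemma \ref{strict}, the nonzero terms decrease strictly.

(1) For $J=I(Y)_2$ the first term is at most $b$, so $\rho(J_{\Gamma_i})\le b-i$. The definition of an envelope forces equality for all $i$.

(2) The last of these equalities says that $\dim J_{\Gamma_{q-1}}=h$. Hence $I(Y)_2$ contains $I(X_{\Gamma_{q-1}})_2$. Let $J^0$ be the smallest subspace of $I(X)_2$ containing $I(X_\Gamma)_2$ for general $\Gamma$ of cardinality $q-1$. Then $J^0\subset I(Y)_2$. For $J=J^0$ the last term of the sum is $h$, so $\dim J^0\ge h+\dots+b$. Therefore $I(Y)_2=J^0$, a space depending only on $X$.

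By (1), the scheme defined by $J^0$ is smooth of codimension $b$ at a general point of $X$. So $Y$ is its only component containing $X$, which proves uniqueness. If $X$ is totally real, then $Y$ is stable under conjugation by uniqueness, and it is smooth at some real point of $X$. Hence it is totally real.

(3) Take a member of $I(Y)_2$ which is nonsingular at $p$. It has the stated form, and $x_0=-a/l$ inverts the projection. So $\codim Y_p=b-1$, and $\dim I(Y_p)_2=\dim I(Y)_2-b$ by (1). Since $X_p$ has loss sequence $(\rho_2,\dots,\rho_q)$, the variety $Y_p$ is its envelope.
\end{proof}

\begin{theorem}[Lifting theorem]\label{lifting}
Suppose that $q=\qp(X)\ge2$. If $X_\Gamma$ has an envelope for a general set $\Gamma\subset X$ of $q-2$ points, then so does $X$.
\end{theorem}

\begin{proof}
By induction we may assume that $q\ge3$ and that $X_p$ has an envelope for general $p\in X$. Let $K\subset\CC$ be a countable algebraically closed field of definition of $X$. Let $p_1,p_2,p_3$ be independent generic points of $X$ over $K$, and let $Y_i$ be the envelope of $X_{p_i}$. By uniqueness, $Y_i$ is defined over $K(p_i)$. So each of the three points is general with respect to everything constructed from the other two. Choose coordinates $(x_1,x_2,x_3,y)$, with $y=(y_0,\dots,y_{r-3})$, in which $p_i$ is the coordinate point of $x_i$.

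Let $\{i,j,k\}=\{1,2,3\}$. By Lemma \ref{envelope}, the projection of $Y_i$ from $p_j$ and the projection of $Y_j$ from $p_i$ are both the envelope $Y_{ij}$ of $X_{\{p_i,p_j\}}$. It follows that all $Y_i$ and all $Y_{ij}$ have the same image $B$ in the space with coordinates $y$. They map birationally onto $B$, and $Y_{ij}$ satisfies an equation
\[
x_k\,l_k(y)+a_k(y)=0,\qquad l_k\ne0 .
\]
These three equations hold on $X$, and no $l_k$ vanishes identically on $X$. Let $Y\subset\PP^r$ be the closure of
\[
\Bigl\{\Bigl[-\frac{a_1(y)}{l_1(y)}:-\frac{a_2(y)}{l_2(y)}:-\frac{a_3(y)}{l_3(y)}:y\Bigr]\ \Big|\ [y]\in B,\ l_1l_2l_3(y)\ne0\Bigr\}.
\]
This variety contains $X$ and has dimension $\dim B=\dim Y_1$, so it has codimension $b$. Its projection from $p_i$ is $Y_i$, because $Y_i$ dominates $B$ and satisfies the equations for $x_j$ and $x_k$.

Thus $J=I(Y)_2$ contains each $J^i=I(Y_i)_2$. By Lemma \ref{envelope}\,(1), the space $dJ^2(p_1)$ has dimension $b-1$. All its members vanish at $p_2$. On the other hand, some $Q\in J^3$ has $Q(p_1,p_2)\ne0$, since $J^3\neq0$ and $X$ is nondegenerate. Hence $\dim dJ(p_1)\ge b$. As $J_{p_1}\supset J^1$, we conclude that
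\[
\dim J\ge\dim J^1+b\ge h+\dots+(b-1)+b .
\]
So $Y$ is an envelope of $X$.
\end{proof}

We now combine the lifting theorem with the results of Sections \ref{sec:three} and \ref{sec:four}.

\begin{proof}[Proof of Theorem \ref{main:one}]
We have $\varepsilon(X)\ge2$, so $q=\qp(X)\le c-1$. If $X$ is a divisor on a variety of minimal degree, then $q=c-1$ by Theorem \ref{basic} and \eqref{count}. If $X$ is totally real and $\py(X)=n+2$, then $q=c-1$ by \eqref{star}.

Conversely, let $q=c-1$. If $\rho_q\ge2$, then \eqref{loss} gives $\varepsilon(X)\le1$. So $\rho_q=1$. The projection of $X$ from $q-2$ general points has codimension $3$, and it has an envelope by Theorem \ref{three}. By Theorem \ref{lifting}, $X$ has an envelope $Y$. It has minimal degree and dimension $n+1$. If $X$ is totally real, so is $Y$, and
\[
n+2\le\py(X)\le\py(Y)=n+2
\]
by \eqref{star}, Theorem \ref{basic} and Theorem \ref{thm:BSSV}.
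\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (a), (b) and (c) implies $\qp(X)\ge c-2$, by \eqref{count} and Theorem \ref{basic}. Also (ii) implies (i) by \eqref{star}. Both parts of the theorem therefore follow from the next claim.

\smallskip
\emph{Suppose that $q=\qp(X)\ge c-2$, and that $\varepsilon(X)\ge6$ or $d\ge c+8$. Then {\rm (a)} or {\rm (b)} holds. If $X$ is totally real, then $\py(X)=r+1-q$.}
\smallskip

The variety $X$ is neither of minimal degree nor del Pezzo, so $q\le c-1$. Suppose $q=c-1$. Then Theorem \ref{main:one} gives the value of $\py(X)$, and its proof gives an envelope $Y$ of minimal degree. For general $p\in X$, the cone over $Y_p$ with vertex $p$ shows that (a) holds.

Suppose $q=c-2$. If $c=3$, then $X$ lies on a quadric $Y$, so (a) holds. If $X$ is totally real, we take $Y$ real. It is smooth at a general point of $X$, so it is totally real.

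Let $c\ge4$. The projection $X_\Gamma$ from $q-2=c-4$ general points has codimension $4$, degree $d-c+4$ and loss sequence $(\rho_{q-1},\rho_q)$. If $\rho_{q-1}=4$, then \eqref{loss} gives
\[
\dim I(X)_2\ge c+(c-1)+\dots+4+1=\binom{c+1}{2}-5 .
\]
In that case $d\ge c+8$ by hypothesis, so $\deg X_\Gamma\ge12$. Thus Theorem \ref{four} always applies to $X_\Gamma$. It shows that $\rho_q\le2$ and that $X_\Gamma$ has an envelope. By Theorem \ref{lifting}, $X$ has an envelope $Y$. By Lemma \ref{envelope}, $Y$ is an $(n+2)$-fold of minimal degree or an $(n+1)$-dimensional del Pezzo variety, and it is totally real if $X$ is.

For totally real $X$ with $q=c-2$, Theorem \ref{thm:BSSV} gives $\py(Y)=n+3$ in each of these cases. Hence $n+3\le\py(X)\le\py(Y)=n+3$.
\end{proof}

\begin{remark}\label{genus7}
The degree bounds in Theorem \ref{main} cannot be improved. Let $X\subset\PP^6$ be a general canonical curve of genus $7$, which may be taken totally real. It has $c=5$ and $d=12=c+7$, and lies on $10$ quadrics. So $\varepsilon(X)=5$ and $\qp(X)\ge c-2$. By \cite{Sch}, $\beta_{3,1}(X)=0$. Threefolds of minimal degree and del Pezzo surfaces in $\PP^6$ have $\beta_{3,1}\ne0$, and their linear syzygies inject into those of any nondegenerate subvariety. So $X$ satisfies neither (a) nor (b).
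\end{remark}

\section{Projected elliptic curves}\label{sec:elliptic}

The bound \eqref{star} is proved in \cite{BSSV} by considering sums of squares that vanish at given real points. Their face of the cone of sums of squares is cut out by a sum of point evaluations. We obtain a face containing longer sums of squares from a signed sum of point evaluations.

\begin{proof}[Proof of Theorem \ref{main:sharp}]
(1) Put $s=c+1\ge8$, and let $T\subset\PP^2$ be a smooth real cubic. Choose $p_1,\dots,p_s\in T(\RR)$, regarded as vectors in $\RR^3$, and $v_1,\dots,v_s\in\RR^2$ such that:
\begin{itemize}
\item no three $p_i$ are collinear, and any two $v_i$ are independent;
\item the tensors $v_i\otimes p_i$ span $\RR^2\otimes\RR^3$;
\item $\sum_{i\le s-2}v_iv_i^{\mathsf T}=v_{s-1}v_{s-1}^{\mathsf T}+v_sv_s^{\mathsf T}$.
\end{itemize}
To do so, take the $p_i$ and $v_1,\dots,v_{s-2}$ general. The second condition holds since $s-2\ge6$. The left side of the third is positive definite, so it equals $GG^{\mathsf T}$ for an invertible real matrix $G$. Let $v_{s-1},v_s$ be the columns of $GR$ for a general rotation $R$.

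Consider the form $\beta(z)=z_1^2+\dots+z_{s-2}^2-z_{s-1}^2-z_s^2$ on $\RR^s$. The plane
\[
N=\{(\xi\cdot v_1,\dots,\xi\cdot v_s)\mid\xi\in\RR^2\}
\]
is totally isotropic. Since $\beta$ has signature $(s-2,2)$, it is positive semidefinite on the orthogonal complement $N^\perp$, with kernel $N$. As the $v_i$ are pairwise independent, every set of three indices is the support of a vector in $N^\perp$.

Let $A=\OO_T(1)$, $D=p_1+\dots+p_s$ and $L=A(D)$, and let $\sigma$ be a real section of $\OO_T(D)$ vanishing on $D$. Below, $H^0$ denotes real sections. Trivializing the fibres of $L$ at the $p_i$ gives an exact sequence
\[
0\to\sigma H^0(A)\to H^0(L)\xrightarrow{\ \ev\ }\RR^s\to0 .
\]
Put $V=\ev^{-1}(N^\perp)$ and $U=\ev^{-1}(N)$. Then $\dim V=s+1$ and $\dim U=5$.

The system $V$ is very ample. Indeed, $\sigma H^0(A)$ embeds $T\setminus D$, separates it from $D$, and contains a section with a simple zero at each $p_i$. For $i\ne j$, some member of $V$ vanishes at $p_j$ and not at $p_i$. So $V$ embeds $T$ as a totally real curve $X\subset\PP^s$ of degree $s+3=c+4$.

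We claim that $V\cdot V=H^0(L^2)$. Multiply a vector of $N^\perp$ with support $\{i,j,k\}$ by the equation of the line through $p_j$ and $p_k$. The result is supported at $i$, so $H^0(A)\cdot V$ surjects onto $H^0(A\otimes L|_D)$. It also contains $\sigma H^0(A^2)$, so it equals $H^0(A\otimes L)$. Hence $V\cdot V$ contains all sections of $L^2$ vanishing on $D$. Products of two vectors of $N^\perp$ whose supports meet in one index show that $V\cdot V$ surjects onto $H^0(L^2|_D)$. This proves the claim. Therefore
\[
\dim I(X)_2=\binom{s+2}{2}-(2s+6)=\binom s2-5,
\]
that is, $\varepsilon(X)=5$.

Next, $\Sym^2U\to H^0(L^2)$ is injective. Choose $u_1,u_2\in U$ with $(u_1(p_i),u_2(p_i))=v_i$ for all $i$. An element of the kernel is a relation
\[
a(u_1,u_2)+\sigma(u_1\alpha_1+u_2\alpha_2)+\sigma^2e=0,
\]
where $a$ is a binary quadratic form, $\alpha_1,\alpha_2\in H^0(A)$, and $e$ is a ternary quadratic form. Evaluating at the $p_i$ gives $a(v_i)=0$, so $a=0$. Dividing by $\sigma$ and evaluating again gives $\alpha_1=\alpha_2=0$, since the $v_i\otimes p_i$ span. Then $e$ vanishes on the cubic $T$, so $e=0$.

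Let $f$ be the sum of the squares of a basis of $U$, and suppose $f=\sum_{j=1}^tg_j^2$ with $g_j\in V$. Taking the signed sum of the values at the $p_i$ gives $\sum_j\beta(\ev g_j)=0$. Each term is nonnegative, so each vanishes, and all $g_j$ lie in $U$. By injectivity, the two expressions of $f$ agree in $\Sym^2U$. Comparing ranks gives $t\ge5$. Hence $\py(X)\ge5$. Finally, $\qp(X)\ge c-2$ by \eqref{count}, and $\qp(X)\le c-2$ by Theorems \ref{thm:BSSV} and \ref{main:one}.

\smallskip
(2) Let $X$ be the birational image of $T$ under any real base point free system $V\subset H^0(L)$ of degree $d$. Fix $z\in T(\RR)$ and $M>d$. Let $w$ be a real rational section of $L$ whose only pole is at $z$ and has order $M$. The system $V\oplus\RR w$ defines a totally real curve $X'$ of degree $d+M$ and of codimension one more than $X$.

Consider a relation $aw^2+vw+F=0$ with $a\in\RR$, $v\in V$ and $F\in V\cdot V$. The order of the pole at $z$ forces $a=0$. It then forces $v=0$, because a nonzero $v$ vanishes at $z$ to order at most $d<M$. So $X'$ lies on the same quadrics as $X$, and $\qp(X')=\qp(X)$.

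Suppose that $f\in V\cdot V$ and $f+w^2=\sum_{j=1}^t(g_j+a_jw)^2$. By the above, $\sum a_j^2=1$, $\sum a_jg_j=0$ and $f=\sum g_j^2$. After an orthogonal change of the summands we may assume $(a_j)=(1,0,\dots,0)$. Then $g_1=0$, and $f$ is a sum of $t-1$ squares. Hence $\py(X')\ge\py(X)+1$.

Start from the curve of part (1) in codimension $c-k+2\ge7$, and apply this construction $k-2$ times. We obtain curves in $\PP^{c+1}$ of arbitrarily large degree with $\qp=c-k$ and $\py\ge k+3$. For these the left side of \eqref{star} is $k+2$.
\end{proof}

\begin{remark}
We do not know whether $\py(X)\le n+3$ for every totally real variety with $\varepsilon(X)\in\{3,4\}$. This holds for the Segre variety $\PP^2\times\PP^3$, which has $\varepsilon=3$, by \cite[Theorem 1.1]{BDZ}.
\end{remark}

\end{document}
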